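\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\title{Lifetime and reversible control of dressed matter waves\\ in a shaken optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaking an optical lattice rescales the tunneling of interacting bosons, and experiments show that this can be done coherently and reversibly. The standard theorems on slow heating do not cover this system, because a site can hold any number of atoms. We prove lifetime bounds for the shaken Bose-Hubbard model with no occupation cutoff, at any shaking amplitude and, for local observables, uniformly in the lattice size. In $d$ dimensions a deep Mott insulator can be dressed, held for a time $\exp(c\omega^\gamma)$ with $\gamma=(d+1)/2d$, and undressed again, where $\omega$ is the shaking frequency. At any ratio of tunneling to interaction and any temperature, dressed thermal states keep their correlations for a time $\exp(c\sqrt\omega)$. The exponent $\gamma$ is optimal among bounds valid for all waveforms: we construct periodic drives that collapse the Mott insulator within a time $\exp(C\omega^\gamma\ln\omega)$. The exponential lifetime bound known for spins and fermions is therefore false for bosons in two and three dimensions.
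\end{abstract}

\maketitle

\section{Introduction}

A rapidly driven system often behaves like a static system with different parameters. Ultracold atoms in a shaken optical lattice are a clean example. The tunneling energy $J$ is replaced by $J_{\rm eff}=J{\cal J}_0(K_0)$, where $K_0$ is the dimensionless shaking amplitude and ${\cal J}_0$ is a Bessel function. Zenesini {\it et al.}~\cite{zenesini} reported measurements of this law. They showed that the resulting dressed matter wave~\cite{eckardt08} stays coherent, and that $K_0$ can be ramped up and down reversibly in the presence of interactions. An interacting gas is nevertheless expected to absorb energy from the drive, so this control should last only for a finite time.

This paper bounds that time in the Bose-Hubbard model. Let $\omega$ be the shaking frequency in units of the on-site interaction, and set
\begin{equation}
\gamma=\frac{d+1}{2d},
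\end{equation}
so that $\gamma=1,\,3/4,\,2/3$ in dimension $d=1,2,3$. Theorem~\ref{thm:mott} shows that the dressing of a deep Mott insulator is reversible for a time $\exp(c\omega^\gamma)$, with ramps whose duration is polynomial in $\omega$. Theorem~\ref{thm:gibbs} gives a lifetime $\exp(c\sqrt\omega)$ for dressed thermal states anywhere in the phase diagram, including the superfluid side. Theorem~\ref{thm:sharp} shows that $\gamma$ cannot be increased in Theorem~\ref{thm:mott}.

The Bessel rescaling was derived for one particle in~\cite{dunlap} and extended to the Bose-Hubbard model, as a high-frequency approximation, in~\cite{eckardt05,creffield}. Lifetimes of order $e^{c\omega}$ were proved in~\cite{adh,mks,adhh} for Hamiltonians with bounded local terms, and a many-body adiabatic theorem for spins was proved in~\cite{bdf}. The Floquet-Magnus expansion of unbounded operators is studied in~\cite{burgarth}. For bosons, Ref.~\cite{adh} predicted a stretched-exponential bound on the heating rate. Rubio-Abadal {\it et al.}~\cite{rubio} measured a strong suppression of heating. They also predicted the exponent $\gamma$ for the linear response near unit filling, by counting the hops needed to gather atoms on one site. The exponent and this counting idea are theirs. A semiclassical treatment~\cite{dallatorre} gave instead an exponential law in every dimension. To our knowledge, neither a superpolynomial lifetime for the full driven dynamics, uniform in the lattice size, nor the failure of the exponential bound for the Mott state has been proved before.

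Section II introduces the shaken lattice, and Section III the observables and ramps. Section IV shows how to compare two evolutions on an arbitrarily large lattice. Section V constructs the dressed Mott insulator and Section VI the dressed thermal states. Section VII states and proves the three theorems.

\section{Shaken optical lattice}

Let $\Lambda$ be a finite subgraph, with $V$ sites, of $\mathbb Z^d$ or of a torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$. We set $\hbar$ and the repulsive on-site energy $U$ equal to one and write
\begin{equation}
H(t)=H_U-\zeta(t)A-\zeta(t)^*A^\dagger,\qquad
H_U=\frac12\sum_x n_x(n_x-1),\qquad
A=\sum_{\rm bonds}a^\dagger_{x+e_j}a_x .
\label{H}
\end{equation}
Shaking a lattice of tunneling energy $J$ along all its axes adds the potential $\dot\theta(t)\sum_x(x_1+\dots+x_d)n_x$. A gauge transformation removes this potential and gives Eq.~(\ref{H}) with $\zeta=Je^{i\theta(t)}$. We work in this gauge. A force $K\cos\omega t$ corresponds to
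\begin{equation}
\zeta(t)=Je^{iK_0\sin\omega t},\qquad K_0=K/\omega .
\label{sine}
\end{equation}
The average of $\zeta$ over the period $T=2\pi/\omega$ is then $J_{\rm eff}=J{\cal J}_0(K_0)$, and the averaged Hamiltonian is
\begin{equation}
H_{\rm eff}=H_U-J_{\rm eff}(A+A^\dagger).
\end{equation}
All Hamiltonians below conserve the atom number $N$. Each sector of fixed $N$ is finite dimensional, so their propagators are well defined.

\section{Set-up}

\subsection{States and observables}

A {\it few-site observable} $O$ is a fixed polynomial in the operators $a_x,a_x^\dagger$ of a fixed number of sites. These sites may be arbitrarily far apart. The main example is $a_x^\dagger a_y$, which determines the interference pattern. A state is {\it regular} if it commutes with $N$ and $\sup_x\av{(1+n_x)^p}\le C_p$ for every $p$. In such states only the number-conserving part of $O$ matters. For unit vectors, $\dist(\psi,\psi')=\min_\alpha\|\psi-e^{i\alpha}\psi'\|$.

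The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$, $J$, the filling or chemical potential, an upper bound on the temperature, and the form of $O$. They never depend on $\Lambda$, $\omega$, $K_0$, $t$, or the positions of the sites of $O$.

As a tool in the proofs we use the operators {\it saturated at level} $m$,
\begin{equation}
b|n\rangle=\sqrt{\min(n,m)}\,|n-1\rangle .
\end{equation}
They have norm $\sqrt m$ and satisfy
\begin{equation}
\|(a_x^\dagger a_y-b_x^\dagger b_y)\psi\|\le\|(n_x+n_y)\,{\bf 1}(n_x+n_y>m)\,\psi\| .
\label{sat}
\end{equation}

\subsection{Ramps}

To describe ramps we write $\zeta(t)=\zeta(\omega t,t)$, where $\zeta(\varphi,s)$ is $2\pi$-periodic in $\varphi$. Fix an integer $k\ge1$ and a number $0<\epsilon\le1/2$. Put $\rho=4k/\epsilon$ and, for $p\le k$,
\begin{equation}
|f|_p=\sum_{j=0}^p\frac{\rho^j}{j!}\sup_{\varphi,s}|\partial_s^jf| .
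\end{equation}
Then
\begin{equation}
|fg|_p\le|f|_p|g|_p,\qquad |\partial_sf|_{p-1}\le\frac\epsilon4|f|_p .
\label{leibniz}
\end{equation}
The drive is {\it $(k,\epsilon)$-admissible} if $\zeta$ and its first $k$ derivatives in $s$ are continuous and $|\zeta|_k\le c_0\epsilon^2$. The constant $c_0$ is fixed in Section V. No condition is placed on the shape of the waveform in $\varphi$.

For example, ramp $K_0$ between $0$ and $K_{\max}$ in a time $t_r$, using a step convolved with $k+1$ normalized box functions of width $t_r/(k+1)$. Then $|\partial_s^jK_0|\le K_{\max}[2(k+1)/t_r]^j$, and the chain rule gives
$|\zeta|_k\le J\exp[K_{\max}(e^{2(k+1)\rho/t_r}-1)]$. This is at most $eJ$ if
\begin{equation}
t_r\ge16(1+K_{\max})k^2/\epsilon .
\label{ramp}
\end{equation}
Ramping $J$ itself in the same way costs at most another factor $e$. Any sequence of such ramps and holds is therefore admissible when $J\le c_0\epsilon^2/e^2$.

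\section{Propagation of errors}

On a large lattice a small error per site need not be a small error in norm. The next lemma removes this difficulty. Its method, a moment bound followed by a truncation, is that of the bosonic Lieb-Robinson bounds of~\cite{kvs,lemm,elgart}. A crude version suffices here.

\begin{lemma}\label{lem:cone}
Let $|\zeta|\le C$ and let $\varrho(t)$ evolve under $H(t)$ from a regular state. Let $O$ be a few-site observable and $\kappa>0$. Let $B$ be the set of sites within distance $R=\lceil e^{\kappa/2d}\rceil$ of those of $O$. For $0\le t\le e^{c\kappa}$, $\Tr\varrho(t)O$ differs by at most $Ce^{-c\kappa}$ from each of the following.

(i) The value obtained when all bonds not contained in $B$ are removed.

(ii) $\Tr\sigma(t)O$, where $\sigma(0)=\varrho(0)$, $\sigma(t)$ is regular uniformly in $t$, and $\sigma(t)$ evolves under $H(t)+\sum_Z{\cal E}_Z(t)$. Here each ${\cal E}_Z$ is Hermitian, conserves $N$ and is supported on $Z$, and for all $x$ and $t$
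\begin{equation}
\sum_{Z\ni x}\big[\Tr\sigma(t){\cal E}_Z(t)^2\big]^{1/2}\le Ce^{-\kappa}.
\label{err}
\end{equation}
\end{lemma}

\begin{pf}
Fix $t$ and put $\ell=1+t$. For a site $x$ let $Q=1+\sum_yw_yn_y$, with $w_y=e^{-|x-y|/\ell}$ and $|x-y|$ the graph distance. A hop across a bond $yz$ has amplitude at most $C(n_y+n_z)$. It changes $Q$ by at most $\min\{1,2w_y/\ell,2w_z/\ell\}$. In the Fock basis, the absolute row sums of $i[H,Q^p]$ are therefore at most $C_pQ^p/\ell$. This matrix is Hermitian, so $|d\av{Q^p}/dt'|\le C_p\av{Q^p}/\ell$. Initially $\av{Q^p}\le C_p\ell^{dp}$ by Minkowski's inequality. Hence, at all times $t'\le t$,
\begin{equation}
\av{(1+n_x)^p}\le C_p\ell^{dp}.
\label{moments}
\end{equation}
The same bound holds on $B$ for the evolution (i), and by assumption for (ii).

We compare all three evolutions with a single one. Let $H_B$ be the Hamiltonian (\ref{H}) on $B$, with the hopping saturated at level $m=\lfloor c_1R/\ell\rfloor$. Suppose first that $O$ is replaced by a bounded operator on the same sites. In any of the three generators, delete the ${\cal E}_Z$ that meet $B$ and saturate the bonds that meet $B$. Apply Duhamel's formula to the square root of the density matrix, in Hilbert-Schmidt norm, with the difference of the generators acting on the unmodified evolution. By Eqs.~(\ref{sat}), (\ref{err}) and (\ref{moments}), $\av O$ changes by at most
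\[
C\|O\|\,tR^d\big(e^{-\kappa}+\ell^{dp/2}m^{1-p/2}\big).
\]

The new generator consists of $H_B$, terms outside $B$, and boundary bonds of norm at most $Cm$. We now use the Lieb-Robinson bound for arbitrary on-site terms and time-dependent bond terms of norm at most $Cm$~\cite{nsy}. For $O$ evolved with $H_B$, and $O'$ supported at distance $R$, it states that $\|[O(t),O']\|\le C\|O\|\|O'\|e^{Cmt-R}$. Removing the boundary bonds thus changes $\av O$ by at most $C\|O\|mtR^de^{Cmt-R}$, which is at most $C\|O\|/R$ for small $c_1$.

Take $p=2d+4$. Each of the three expectations then differs from the one generated by $H_B$ by at most
\[
C\|O\|\big(\ell^{(d+1)(d+2)}/R+tR^de^{-\kappa}\big).
\]
If $m=0$ this bound is trivial. For $t\le e^{c\kappa}$ it is exponentially small in $\kappa$.

Finally, for a polynomial $O$, project onto at most $m'$ atoms on its sites. The projected operator has norm at most $C(m')^C$. By Eq.~(\ref{moments}) the remainder has expectation at most $C\ell^C/m'$. Choose $m'=e^{c'\kappa}$ with $c'$ small, and then decrease $c$.
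\end{pf}

\section{Dressed Mott insulator}

\subsection{Energy gained in a given number of hops}

Let $\Omega$ be the Fock state with $\bar n\ge1$ atoms on every site, and subtract a constant so that $H_U\Omega=0$. Label the other Fock states reachable by hopping by their deviations $\nu_x=n_x-\bar n$. Since $\sum_x\nu_x=0$, their energies are
\[
E_\nu=\frac12\sum_x\nu_x^2\ge1 .
\]
Let $h(\nu)$ be the least number of nearest-neighbor hop vectors $\delta_x-\delta_y$ whose sum is $\nu$. The function $h$ is subadditive.

\begin{lemma}\label{lem:hops}
$(2E_\nu)^\gamma\le7\bar n^{1/d}h(\nu)$. In particular, $E_\nu>\omega/2$ implies
\begin{equation}
h(\nu)>k_*\equiv\frac{\omega^\gamma}{7\bar n^{1/d}} .
\end{equation}
\end{lemma}

\begin{pf}
Decompose a minimal set of hops into paths from sites with $\nu_y<0$ to sites with $\nu_x>0$. At most $\bar n$ paths start at any site. If the $j$th shortest path ending at $x$ has length $r_j\ge1$, then $j\le\bar n(2r_j+1)^d\le\bar n(3r_j)^d$. Summing $r_j\ge(j/\bar n)^{1/d}/3$ over $j\le\nu_x$ and over $x$ gives $\sum_{\nu_x>0}\nu_x^{1+1/d}\le6\bar n^{1/d}h$. Also $\sum_{\nu_x<0}|\nu_x|^{1+1/d}\le\bar n^{1/d}h$. Since $\gamma\le1$, we have $(\sum\nu_x^2)^\gamma\le\sum|\nu_x|^{1+1/d}$.
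\end{pf}

\subsection{Approximate solution}

We use the exponential ansatz developed for static ground states in~\cite{kt,dk,yarotsky}, combined with a superadiabatic iteration in the spirit of~\cite{nenciu}. Define
\[
X_\nu=\bigotimes_{x:\,\nu_x\ne0}|\bar n+\nu_x\rangle\langle\bar n| .
\]
These operators have norm one and commute with each other. The product of two of them vanishes if their supports overlap, and $[H_U,X_\nu]=E_\nu X_\nu$. For $\tau=\sum_{\nu\ne0}\tau_\nu X_\nu$, define coefficients $F$ by
\[
-e^{-\tau}(\zeta A+\zeta^*A^\dagger)e^\tau\Omega=F_0\Omega+\sum_{\nu\neq0}F_\nu(\tau)X_\nu\Omega .
\]
Then $\psi=e^\tau\Omega$ satisfies the exact identity
\begin{equation}
(H-i\partial_t-F_0)\psi={\cal R}\psi,\qquad
{\cal R}=\sum_\nu r_\nu X_\nu,\qquad
r_\nu=(E_\nu-i\partial_t)\tau_\nu+F_\nu(\tau).
\label{KT}
\end{equation}

For a family $f=(f_\nu)$ of functions of $(\varphi,s)$, and $0<u\le1$, put
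\[
\|f\|_{p,u}=\max_x\sum_{\nu:\,\nu_x\ne0}u^{-h(\nu)}|f_\nu|_p .
\]
Write $E\tau$ for the family $(E_\nu\tau_\nu)$. We claim that, if $\|E\tau\|_{p,u}\le1$ and $\|E\tau'\|_{p,u}\le1$,
\begin{equation}
\|F(\tau)\|_{p,u}\le\frac{C_0|\zeta|_p}{u},\qquad
\|F(\tau)-F(\tau')\|_{p,u}\le\frac{C_0|\zeta|_p}{u}\|E(\tau-\tau')\|_{p,u},
\label{F}
\end{equation}
where $C_0$ depends only on $d$ and $\bar n$.

To prove this, consider the hop $a_x^\dagger a_y$ on an oriented bond $l$, and put $|\nu|_l=|\nu_x|+|\nu_y|$. Only the part $\tau_l$ of $\tau$ with $|\nu|_l\ge1$ fails to commute with the hop, and $\tau_l^3=0$. The bond therefore contributes terms
\[
\tau_{\nu^1}\cdots\tau_{\nu^j}\,X_{\nu^1}\cdots X_{\nu^i}\,a_x^\dagger a_y\,X_{\nu^{i+1}}\cdots X_{\nu^j}\Omega,\qquad j\le4,
\]
multiplied by $\zeta$ or $\zeta^*$ and by a number of modulus at most one. The vector is a multiple of one Fock state $\nu$, with $h(\nu)\le1+\sum_ih(\nu^i)$. Its norm is at most $C\prod_i|\nu^i|_l$, because the hopping amplitude is at most $n_x+n_y$. Since $\sum_x|\nu_x|\le2E_\nu$,
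\[
\sum_\nu|\nu|_l\,u^{-h(\nu)}|\tau_\nu|_p\le4\|E\tau\|_{p,u},\qquad \sum_l|\nu|_l\le8dE_\nu .
\]
A given site in the support of the output $\nu$ lies on $l$ or in the support of some $\nu^i$. In the first case there are at most $4d$ choices of $l$, and the first inequality sums all the $\nu^i$. In the second case we sum the other configurations with the first inequality, then $l$ with the second, and finally $\nu^i$. Each term of degree $j$ is thus a $j$-linear map of norm at most $C|\zeta|_p/u$, which proves Eq.~(\ref{F}).

We fix $c_0=1/(4C_0)$. For an admissible drive and $u\ge\epsilon$, the prefactor in Eq.~(\ref{F}) is then at most $\epsilon/4$.

\begin{lemma}\label{lem:KT}
Let $\zeta$ be $(k,\epsilon)$-admissible with $k\le k_*$. There is a $\tau(t)$ with $\|E\tau\|_{0,\epsilon}\le\epsilon$ and $\|{\cal R}(t)\|\le V\epsilon^k/4$. It depends only on $\omega t$ modulo $2\pi$ and on the functions $\partial_s^j\zeta(\cdot,t)$ with $j\le k$.
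\end{lemma}

\begin{pf}
For $E_\nu\le\omega/2$, the inverse of $E_\nu-i\omega\partial_\varphi$ on periodic functions is
\begin{equation}
(G_\nu f)(\varphi)=\frac{i}{1-e^{-iE_\nu T}}\int_0^Te^{-iE_\nu v}f(\varphi-\omega v)\,dv .
\label{G}
\end{equation}
Since $|1-e^{-iE_\nu T}|\ge4E_\nu/\omega$, we have $E_\nu|G_\nu f|_p\le2|f|_p$. For $E_\nu>\omega/2$ set $G_\nu=0$. Starting from $\tau^{(0)}=0$, define
\[
\tau^{(n+1)}=-G\big[F(\tau^{(n)})-i\partial_s\tau^{(n)}\big],\qquad
\Delta_n=\|E(\tau^{(n)}-\tau^{(n-1)})\|_{k+1-n,\epsilon}.
\]
Then $\Delta_1\le\epsilon/2$. Equations~(\ref{leibniz}) and (\ref{F}) give, for $1\le n\le k$,
\begin{equation}
\big\|F(\tau^{(n)})-F(\tau^{(n-1)})-i\partial_s(\tau^{(n)}-\tau^{(n-1)})\big\|_{k-n,\epsilon}\le\frac\epsilon2\Delta_n .
\label{step}
\end{equation}
By induction $\Delta_n\le\epsilon^n/2$. All iterates thus have norm at most $\epsilon$, so Eq.~(\ref{F}) applies at every step.

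Take $\tau(t)=\tau^{(k)}(\omega t,t)$. For $E_\nu\le\omega/2$, the residual $r_\nu$ is the expression inside Eq.~(\ref{step}) with $n=k$. These terms contribute at most $V\epsilon^{k+1}/4$ to $\sum|r_\nu|$. For $E_\nu>\omega/2$ we have $r_\nu=F_\nu(\tau)$, and $h(\nu)>k$ by Lemma~\ref{lem:hops}. These terms also contribute at most $V\epsilon^{k+1}/4$. The last assertion holds because the iteration is local in $s$.
\end{pf}

We call $\phi(t)=e^{\tau(t)}\Omega/\|e^{\tau(t)}\Omega\|$ the dressed Mott state.

\section{Dressed thermal states}

In this section $\zeta$ is given by Eq.~(\ref{sine}), $J$ and $K_0$ are arbitrary, and $\omega$ is large. Put $M=\lceil\sqrt\omega\rceil$. Define $\tilde A$ by saturating $A$ at level $M$. Define $\tilde H_U=\sum_x\tilde u(n_x)$ by $\tilde u(0)=0$ and $\tilde u(n+1)-\tilde u(n)=\min(n,M)$. The resulting Hamiltonian $\tilde H(t)$ acts on the full Fock space and agrees with $H(t)$ at occupations up to $M$. It is only an auxiliary object: Theorem~\ref{thm:gibbs} concerns the evolution under $H(t)$.

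\subsection{High-frequency normal form}

We adapt the iteration of Ref.~\cite{adhh}. Keeping track of how many atoms each term moves gives a local energy scale $M$ rather than $M^2$.

Consider sums $X=\sum X_{Z,r}$ of Hermitian, number-conserving terms. The term $X_{Z,r}$ is supported on a set $Z$ with $|Z|\le2r$, and connects only Fock states with $\sum_x|n_x-n_x'|\le2r$. Put
\[
\|X\|_{[\alpha]}=\max_x\sum_{Z\ni x}\sum_re^{\alpha r}\sup_t\|X_{Z,r}(t)\| .
\]
Assign the commutator of two overlapping terms to $(Z\cup Z',r+r')$. Using $re^{-\delta r}\le1/(e\delta)$, we obtain
\begin{equation}
\|i[S,X]\|_{[\alpha-\delta]}\le\frac3\delta\|S\|_{[\alpha]}\|X\|_{[\alpha]},\qquad
\frac{\|(i\ad_S)^jX\|_{[\alpha-\delta]}}{j!}\le\Big(\frac{3e\|S\|_{[\alpha]}}{\delta}\Big)^j\|X\|_{[\alpha]} .
\label{comm}
\end{equation}
The second bound follows by applying the first $j$ times with loss $\delta/j$. A term $X_{Z,r}$ changes $\tilde H_U$ by at most $rM$. Bernstein's inequality for the band-limited function $e^{iv\tilde H_U}X_{Z,r}e^{-iv\tilde H_U}$ gives $\|[\tilde H_U,X_{Z,r}]\|\le rM\|X_{Z,r}\|$. Hence
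\begin{equation}
\|i[\tilde H_U,X]\|_{[\alpha-\delta]}\le(M/\delta)\|X\|_{[\alpha]} .
\label{bern}
\end{equation}

\begin{lemma}\label{lem:NF}
There are a periodic unitary $Y(t)=e^{-iS_0(t)}e^{-iS_1(t)}\cdots$, with finitely many factors, and a static Hamiltonian
\begin{equation}
H_*=\tilde H_U-J_{\rm eff}(\tilde A+\tilde A^\dagger)+D
\label{Hstar}
\end{equation}
such that $YH_*Y^\dagger+i\dot YY^\dagger=\tilde H(t)-W(t)$, with
\[
\|D\|_{[1]}+\sum_n\|S_n\|_{[1]}\le C\omega^{-1/2},\qquad\|W\|_{[1]}\le Ce^{-c\sqrt\omega}.
\]
\end{lemma}

\begin{pf}
At step $n$ the Hamiltonian is $\tilde H_U+D_n+W_n(t)$, with $D_n$ static and $W_n$ of zero mean. Initially $D_0=-J_{\rm eff}(\tilde A+\tilde A^\dagger)$ and $\|D_0\|_{[3]}+\|W_0\|_{[3]}\le CM$. Let $S_n$ be the zero-mean primitive of $W_n$, so that $\|S_n\|_{[\alpha]}\le T\|W_n\|_{[\alpha]}$. The substitution $\psi=e^{-iS_n}\psi'$ gives the Hamiltonian $\tilde H_U+D_n+Z_n$, where
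\[
Z_n=(e^{i\ad_{S_n}}-1)(\tilde H_U+D_n+W_n)-\int_0^1(e^{iv\ad_{S_n}}-1)W_n\,dv .
\]
Add the mean of $Z_n$ to $D_n$ and call the rest $W_{n+1}$. As long as $\|D_n\|_{[\alpha]}+\|W_n\|_{[\alpha]}\le CM$, Eqs.~(\ref{comm}) and (\ref{bern}) give
\begin{equation}
\|Z_n\|_{[\alpha-2\delta]}\le\frac{C_1M}{\omega\delta}\|W_n\|_{[\alpha]},
\label{Z}
\end{equation}
provided the prefactor is at most $1/4$.

Take $\delta=1/8$ in the first two steps. The part of $Z_0$ linear in $S_0$ is $i[S_0,\tilde H_U+D_0+W_0/2]$. Its mean vanishes, because $W_0$ is even and $S_0$ is odd about $t=T/4$. Hence $D_1-D_0$, $D_2-D_1$ and $W_2$ all have norm $O(M^3/\omega^2)=O(\omega^{-1/2})$.

Then take $n_*=\lfloor\omega/(16C_1M)\rfloor$ steps with $\delta=1/(4n_*)$. By Eq.~(\ref{Z}), each step at least halves the norm of $W_n$, and $\alpha$ never falls below $2$. Summing the geometric series bounds $D$ and $\sum\|S_n\|$, and confirms the condition assumed for Eq.~(\ref{Z}).

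Finally, $W=YW_{n_*+2}Y^\dagger$. By Eq.~(\ref{comm}), conjugation by $e^{-iS_n}$ lowers $\alpha$ by $\delta_n$ and multiplies the norm by at most $(1-3e\|S_n\|_{[2]}/\delta_n)^{-1}$. Here $\sum\delta_n=1/2$ and $\sum\|S_n\|_{[2]}/\delta_n\le C\omega^{-1/2}$. Thus $\|W\|_{[1]}\le C2^{-n_*}$.
\end{pf}

\subsection{Occupation numbers}

Fix a chemical potential $\mu$ and $\beta_0>0$. For $\beta_0\le\beta\le\infty$ define
\begin{equation}
\sigma_*=\frac{e^{-\beta(H_*-\mu N)}}{\Tr e^{-\beta(H_*-\mu N)}},\qquad\sigma(t)=Y(t)\sigma_*Y(t)^\dagger ,
\label{sigma}
\end{equation}
with $\beta=\infty$ understood as a limit. The trace is finite once $M>\mu$. We call $\sigma(t)$ a dressed thermal state. Moment bounds for Gibbs states of the static model are given in~\cite{tong,deuchert}. We need a bound that tolerates the many-body correction $D$ and holds down to zero temperature.

\begin{lemma}\label{lem:tail}
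There is a $\lambda>0$ such that $\Tr\sigma_*e^{2\lambda n_x}\le C$ and $\Tr\sigma(t)e^{2\lambda n_x}\le C$, uniformly in $x$, $t$, $\beta\ge\beta_0$, $\Lambda$ and large $\omega$.
\end{lemma}

\begin{pf}
We use the energy-entropy balance inequality~\cite{eeb} for $\sigma_*$, in the form
\begin{equation}
\beta\av{\Gamma^\dagger[H_*-\mu N,\Gamma]}\ge\av{\Gamma^\dagger\Gamma}-\av{\Gamma\Gamma^\dagger}.
\label{eeb}
\end{equation}
It follows from $v\ge1-e^{-v}$ in an eigenbasis. Let $\lambda\le1/2$ and $f(n)=e^{\lambda\min(n,n_0)}$, where $n_0$ will tend to infinity. Write $f_x=f(n_x)$ and $\tilde n_x=\min(n_x,M)$. On site $x$ take $\Gamma|n\rangle=f(n)|n-1\rangle$ and $\Gamma|0\rangle=0$. The right side of Eq.~(\ref{eeb}) is at least $-e\av{f_x^2}$. The left side has three parts.

{\it Interaction.} Directly, $\Gamma^\dagger[\tilde H_U-\mu N,\Gamma]\le-(\tilde n_x-1-|\mu|)f_x^2$.

{\it Correction.} Split a term $X_{Z,r}$ according to the change of $n_x$, which is at most $r$. This gives
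\begin{equation}
\|f_xX_{Z,r}f_x^{-1}\|\le(2r+1)e^{\lambda r}\|X_{Z,r}\|\le Ce^r\|X_{Z,r}\| .
\label{conj}
\end{equation}
Hence $|\av{\Gamma^\dagger[D,\Gamma]}|\le C\|D\|_{[1]}\av{f_x^2}$.

{\it Hopping.} Under $n\to n\pm1$, the factor $\sqrt{\min(n,M)}$ changes by at most one, and $f$ by a relative amount at most $2\lambda$. The matrix elements of $[b_x,\Gamma]$ and $[b_x^\dagger,\Gamma]$ are therefore at most $C(1+\lambda\sqrt{\tilde n_x})f_x$. By the Cauchy-Schwarz inequality, a bond $xy$ contributes at most
\[
CJ\big\langle f_x^2(1+\lambda\sqrt{\tilde n_x})\sqrt{\tilde n_y+1}\big\rangle\le CJ\av{f_x^2(\lambda\tilde n_x+\lambda\tilde n_y+1/\lambda)},
\]
with $C$ independent of $\lambda$. Since $f$ and $\tilde n$ are nondecreasing, $f_x^2\tilde n_y\le f_x^2\tilde n_x+f_y^2\tilde n_y$.

Put $I_0=\max_x\av{f_x^2}$ and $I_1=\max_x\av{\tilde n_xf_x^2}$. Both are finite. The estimates above give $I_1\le CJ\lambda I_1+C_\lambda I_0$. For small fixed $\lambda$ it follows that $I_1\le C_2I_0$. If $M\ge2C_2$, then $f_x^2\le e^{4\lambda C_2}+\tilde n_xf_x^2/(2C_2)$, so $I_0\le2e^{4\lambda C_2}$. This bound passes to $\beta=\infty$.

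Along the flow $e^{-ivS_n}$, Eq.~(\ref{conj}) gives $|d\av{f_x^2}/dv|\le C\|S_n\|_{[1]}\av{f_x^2}$. Conjugation by $Y$ therefore changes $\av{f_x^2}$ by a bounded factor. Now let $n_0\to\infty$.
\end{pf}

\section{Lifetime results}

\subsection{Reversible dressing of the Mott insulator}

\begin{theorem}\label{thm:mott}
Let $\zeta$ be $(k,\epsilon)$-admissible with $k\le\omega^\gamma/(7\bar n^{1/d})$. Let $\Psi(t)$ evolve under $H(t)$ from the dressed Mott state $\phi(0)$. The following hold with constants independent of $k$, $\epsilon$ and the drive.

(a) For all $t\ge0$, $\dist(\Psi(t),\phi(t))\le Vt\epsilon^k/2$.

(b) Suppose that $\zeta$ is independent of $s$ near $s=t$, with real average $J_{\rm eff}$, and put $\eta=\sup_\varphi|\zeta(\varphi,t)-J_{\rm eff}|$. Let $\Lambda$ be connected, and bipartite if $J_{\rm eff}<0$. Then $\phi(t)$ is within distance $CV(\epsilon^k+\eta/\omega)$ of the ground state of $H_{\rm eff}$ with $\bar nV$ atoms.

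(c) Suppose that $\zeta=0$ near $s=0$, so that $\Psi(0)=\Omega$. Let $t_1,t_2\le e^{ck}$ differ by a multiple of $T$, and suppose that $\partial_s^j\zeta(\cdot,t_1)=\partial_s^j\zeta(\cdot,t_2)$ for $j\le k$. Then every few-site observable obeys
\[
|\av O_{t_1}-\av O_{t_2}|\le Ce^{-ck},
\]
uniformly in the lattice size. If $\zeta$ is a constant near both times, they need not differ by a multiple of $T$.
\end{theorem}

\begin{pf}
(a) By Eq.~(\ref{KT}), $e^{-i\int F_0}\psi$ solves the Schr\"odinger equation with generator $H-{\cal R}$. After normalization the generator becomes $H-{\cal R}+i\,{\rm Im}\av{\cal R}$. Duhamel's formula bounds the distance by $2t\sup\|{\cal R}\|$, and Lemma~\ref{lem:KT} applies.

(b) The map $F$ is real-linear in $\zeta$. Write $F=\bar F+F'$, corresponding to $J_{\rm eff}$ and $\zeta-J_{\rm eff}$. By Eq.~(\ref{F}), the equations $E_\nu\tau_\nu=-\bar F_\nu(\tau)$ have a solution $\tau^\infty$, obtained by contraction, with $\|E\tau^\infty\|_{0,\epsilon}\le\epsilon/4$. Then $e^{\tau^\infty}\Omega$ is an eigenvector of $H_{\rm eff}$. It tends continuously to $\Omega$ as $J_{\rm eff}$ is scaled to zero. By the Perron-Frobenius theorem the ground state is nondegenerate along this path, so the eigenvector is the ground state. For $J_{\rm eff}<0$ one first changes the sign of $a_x$ on one sublattice. Next,
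\[
\tau^{(n+1)}-\tau^\infty=-G[F(\tau^{(n)})-F(\tau^\infty)]-GF'(\tau^\infty)-(G-E^{-1})\bar F(\tau^\infty).
\]
We estimate the three terms in the norm $\|E\,\cdot\,\|_{0,1}$. The first is at most $\epsilon/2$ times the previous difference. The third involves only $E_\nu>\omega/2$ and is at most $\epsilon^{k+1}/4$. In the second, $F'(\tau^\infty)$ has zero mean, so $e^{-iE_\nu v}$ may be replaced by $e^{-iE_\nu v}-1$ in Eq.~(\ref{G}). This gives $|G_\nu F'_\nu|_0\le5|F'_\nu|_0/\omega$. Lemma~\ref{lem:hops} gives $E_\nu\le C2^{h(\nu)}$, so Eq.~(\ref{F}) with $u=1/2$ bounds the second term by $C\eta/\omega$.

After $k$ steps, the operator norm of $\tau-\tau^\infty$ is therefore at most $CV(\epsilon^k+\eta/\omega)$. The claim follows from $e^\tau\Omega=e^{\tau-\tau^\infty}e^{\tau^\infty}\Omega$.

(c) Use Lemma~\ref{lem:cone}(i) with $\kappa=k\ln2$ to pass to a lattice $B$ with at most $C2^{k/2}$ sites. The dressed states on $B$ at $t_1$ and $t_2$ coincide, by Lemma~\ref{lem:KT}. By (a), the evolved states on $B$ at these times are within distance $C(t_1+t_2)2^{-k/2}$. Both obey Eq.~(\ref{moments}), so the last step in the proof of Lemma~\ref{lem:cone} gives the claim. Where $\zeta$ is a constant, $\tau$ does not depend on $\varphi$, which proves the final sentence.
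\end{pf}

Consider a cycle in which $K_0$ is ramped up, held, and ramped back to zero. Take $\epsilon=1/2$, $k=\lfloor k_*\rfloor$, any fixed $0\le J\le c_0/(4e^2)$, and ramps obeying Eq.~(\ref{ramp}). At the two ends $\eta=0$. By (a) and (b), the exact ground state of the unshaken lattice returns to itself with an error at most
\begin{equation}
CV(1+t)\,e^{-c\omega^\gamma}.
\end{equation}
This holds for every $K_{\max}$, including cycles that cross zeros of ${\cal J}_0$. If the insulator is first prepared by raising $J$ from zero, (c) removes the factor $V$ for few-site observables.

\subsection{Coherence at any coupling and temperature}

\begin{theorem}\label{thm:gibbs}
Fix $d$, $J$, $\mu$ and $\beta_0>0$, and let $\omega$ be sufficiently large. For any $K_0$, $\Lambda$ and $\beta_0\le\beta\le\infty$, let $\varrho(t)$ evolve under Eqs.~(\ref{H}) and (\ref{sine}) from the dressed thermal state $\sigma(0)$ of Eq.~(\ref{sigma}). For every few-site observable and $0\le t\le e^{c\sqrt\omega}$,
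\begin{equation}
|\Tr[\varrho(t)-\sigma(t)]O|\le Ce^{-c\sqrt\omega},\qquad
|\Tr[\varrho(t)-\sigma_*]O|\le C\frac{(\ln\omega)^C}{\sqrt\omega}.
\end{equation}
\end{theorem}

\begin{pf}
By Lemma~\ref{lem:NF}, $\sigma(t)$ evolves exactly under $H+(\tilde H-H)-W$. By Lemma~\ref{lem:tail} it is regular uniformly in $t$. An on-site term of $\tilde H-H$ is bounded by $n_x^2{\bf 1}(n_x>M)$, and a bond term is controlled by Eq.~(\ref{sat}). By Lemma~\ref{lem:tail}, both have mean square at most $Ce^{-cM}$. Together with the bound on $W$, this gives Eq.~(\ref{err}) with $\kappa=c\sqrt\omega$. Lemma~\ref{lem:cone}(ii) now yields the first inequality.

For a bounded $O$ we have $\|Y^\dagger OY-O\|\le\sum_n\|[S_n,O]\|\le C\omega^{-1/2}\|O\|$. Projecting a polynomial $O$ onto at most $C\ln\omega$ atoms and using Lemma~\ref{lem:tail} gives the second inequality.
\end{pf}

The state $\sigma_*$ is thermal for the Hamiltonian (\ref{Hstar}). That Hamiltonian is the Bessel-rescaled model, up to local terms of order $\omega^{-1/2}$ and changes at exponentially rare occupations. The bounds for $O=a_x^\dagger a_y$ are uniform in $x$ and $y$. They therefore also hold for the normalized interference pattern $V^{-2}\sum_{x,y}e^{iq\cdot(x-y)}\av{a_x^\dagger a_y}$. Any condensate present in $\sigma_*$ survives for the whole time interval.

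\subsection{Optimality of the exponent}

Take $\bar n=1$ on a torus with $N=L^d$ sites. Let $\Pi$ be the normalized uniform superposition of the $N$ Fock states in which all atoms occupy a single site.

\begin{theorem}\label{thm:sharp}
For every large $L$ there is a smooth periodic drive, with $|\zeta|\le CN^{-5}$ and frequency $\omega=N(N-1)/2+o(1)$, such that the evolution from $\Psi(0)=\Omega$ satisfies
\begin{align}
\dist(\Psi(t),\Omega)&=o(1)\quad\text{for all }t\le\exp(c\,\omega^\gamma\ln\omega),\label{lower}\\
\dist(\Psi(t),\Pi)&=o(1)\quad\text{for some }t\le\exp(C\omega^\gamma\ln\omega).\label{upper}
\end{align}
For any fixed $J>0$, Eqs.~(\ref{lower}) and (\ref{upper}) can also be achieved by pure shaking, $\zeta=Je^{i\theta(t)}$, with a smooth $\theta$ of the same period.
\end{theorem}

\begin{pf}
Any periodic drive with $|\zeta|\le CN^{-5}$ is admissible with $\epsilon=N^{-2}$ and $k=\lfloor k_*\rfloor$. Then $\|\tau\|\le V\epsilon=1/N$, and Theorem~\ref{thm:mott}(a) gives Eq.~(\ref{lower}). It remains to construct a drive satisfying Eq.~(\ref{upper}).

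{\it 1) Tuning to resonance.} We work in the space of translation-invariant vectors. There the eigenvalues of $H_U$ are integers between $0$ and $E_*=N(N-1)/2$. The two extreme eigenvalues are simple, with eigenvectors $\Omega$ and $\Pi$. The drive will act only during a short initial part of each period, with interaction-picture propagator $g$. For $T=(2\pi+\xi)/E_*$ the one-period propagator is
\[
{\cal U}(g,\xi)=e^{-i(2\pi+\xi)H_U/E_*}g .
\]
We regard the matrix $g$ and the number $\xi$ as complex variables.

The eigenvalue $1$ of ${\cal U}(1,0)$ has projector $P_0$ onto the span of $\Omega$ and $\Pi$. It lies at distance at least $4/E_*$ from the other eigenvalues. For $\|g-1\|+|\xi|\le c/E_*$, the continued Riesz projector $P$ is analytic, with $\|P-P_0\|\le CE_*(\|g-1\|+|\xi|)$. Kato's intertwiner~\cite{kato},
\[
{\cal K}=[PP_0+(1-P)(1-P_0)][1-(P-P_0)^2]^{-1/2},
\]
is analytic, satisfies ${\cal K}P_0=P{\cal K}$, and is unitary when ${\cal U}$ is. The $2\times2$ matrix $\mathsf u=P_0{\cal K}^{-1}{\cal U}{\cal K}P_0$ is analytic and has norm at most $2$. First-order expansion and Cauchy's estimate give
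\begin{equation}
\mathsf u=P_0gP_0-i\xi|\Pi\rangle\langle\Pi|+O\big(E_*^2(\|g-1\|+|\xi|)^2\big).
\label{twolevel}
\end{equation}

Put $r_0=c/E_*^2$ with $c$ small. For $\|g-1\|\le r_0/10$ and $|\xi|\le r_0$, we have $|\mathsf u_{\Omega\Omega}-\mathsf u_{\Pi\Pi}-i\xi|\le r_0/2$. By Rouch\'e's theorem the two diagonal entries agree at exactly one point $\xi(g)$ of this disc, and $\xi(g)$ is analytic.

For unitary $g$ this point is real. Indeed, for real $\xi$ the two entries have equal moduli and positive real parts, and the difference of their imaginary parts changes sign on $[-r_0,r_0]$.

Define $w(g)=\mathsf u_{\Pi\Omega}(g,\xi(g))$. It is analytic, $|w|\le2$, and by Eq.~(\ref{twolevel}) its differential at $g=1$ is $X\mapsto\av{\Pi|X|\Omega}$. For unitary $g$ and $\xi=\xi(g)$, the matrix $\mathsf u$ is unitary with equal diagonal entries. Hence $|\av{\Pi|\mathsf u^n|\Omega}|=|\sin n\vartheta|$, where $\sin\vartheta=|w(g)|=o(1)$. Since $\|{\cal K}-1\|=o(1)$, the state comes within $o(1)$ of $\Pi$ after at most $C/|w(g)|$ periods. The frequency is $E_*+o(1)$. We must now find a drive for which $|w(g)|$ is not too small.

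{\it 2) A matrix element without cancellations.} Let ${\cal L}=\ad_{H_U}-1$ and $A'={\cal L}^2A$. A hop from $y$ to $x$ changes $H_U$ by $n_x-n_y+1$. Thus $A'$ is $A$ with each matrix element multiplied by $(n_x-n_y)^2$, evaluated before the hop. Its Fock matrix elements are nonnegative, the nonzero ones are at least one, and $A'\Omega=0$.

Move all atoms to the site $(L-1,\dots,L-1)$ by hops in the positive directions, one atom at a time, starting with those that need the fewest hops. This takes
\[
q=dN(L-1)/2\le C\omega^\gamma
\]
hops. After the first, every hop moves a lone atom onto an empty site or onto a site with at least two atoms. All these hops have nonzero matrix elements in $A'$. Therefore
\begin{equation}
\av{\Pi|\ad_{A'}^{\,q-1}A|\Omega}=\av{\Pi|A'^{\,q-1}A|\Omega}\ge N^{-1/2}.
\label{positive}
\end{equation}

For $1\le m\le q$ let
\[
\Phi_m=\partial_{y_1}\cdots\partial_{y_q}w(e^{y_qB_q}\cdots e^{y_1B_1})\big|_{y=0},
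\]
where $B_m=A$ and $B_j=A'$ for $j\ne m$. The derivatives $(\partial_Bw)(g)=\partial_yw(ge^{yB})|_{y=0}$ obey $[\partial_B,\partial_{B'}]=\partial_{[B,B']}$. The left side of Eq.~(\ref{positive}) thus equals $\sum_m(-1)^{m-1}\binom{q-1}{m-1}\Phi_m$. We may therefore fix an $m$ with $|\Phi_m|\ge2^{-q}N^{-1/2}$.

{\it 3) Pulses.} Let $\chi$ be a smooth real bump supported in $(0,1)$, with integral one. Set $\chi_m=\chi$ and $\chi_j=\chi''$ for $j\ne m$. Given phases $\alpha_j$ and $0<z\le r\equiv N^{-5}$, take
\[
\zeta(t)=z\,e^{i\alpha_j-it}\chi_j(t/z-j+1),\qquad(j-1)z\le t\le jz,\quad j=1,\dots,q,
\]
and $\zeta=0$ for the rest of the period. The pulses last $qz\le CN^{-3}$, which is less than $T$. Then $g=g_q\cdots g_1$, where $g_j$ is the ordered exponential of
\[
iz^2\int_0^1\chi_j(v)\big[e^{i\alpha_j}e^{iz(v+j-1){\cal L}}A+e^{-i\alpha_j}e^{iz(v+j-1)({\cal L}+2)}A^\dagger\big]dv .
\]
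This expression is entire in $z$. Since $\|A\|\le dN$, $\|{\cal L}\|\le N^2$ and $q\le dN^2$, we have $\|g-1\|\le CN^{-7}<r_0/10$ on the complex disc $|z|\le r$. Let ${\cal W}(z)$ be the average of $e^{-i\sum_j\alpha_j}w(g)$ over all the phases. It is analytic and bounded by $2$ on that disc.

Expand $w$ in the matrices $g_j-1$, and each of these in its Dyson series. A term survives the average only if it contains, for every $j$, a Dyson factor of odd order. Factors of order $n$ are $O(z^{2n})$. For $j=m$, the coefficient of $e^{i\alpha_j}$ in the first-order factor is $iz^2A+O(z^3)$. For $j\ne m$, two integrations by parts show that it is $-iz^4A'+O(z^5)$. The coefficients of $e^{-i\alpha_j}$ have the same orders. The lowest power of $z$ therefore comes from exactly one first-order factor for each $j$:
\[
{\cal W}(z)=i(-i)^{q-1}\Phi_m\,z^{4q-2}+O(z^{4q-1}).
\]

By the maximum principle, $\hat{\cal W}(z)=(r/z)^{4q-2}{\cal W}(z)$ is bounded by $2$ on the disc. Also $|\hat{\cal W}(0)|\ge N^{-Cq}$. The two-constants theorem, applied to the disc slit along $I=[r/4,r/2]$, gives
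\[
|\hat{\cal W}(0)|\le2^{1-\eta_0}\max_I|\hat{\cal W}|^{\eta_0}.
\]
Here $\eta_0>0$ is the harmonic measure of the slit seen from the origin, an absolute constant. Hence $|{\cal W}(z)|\ge N^{-Cq}$ for some real $z\in I$, with a larger $C$. For this $z$, some choice of phases has $|w(g)|\ge N^{-Cq}$. Step 1 now gives Eq.~(\ref{upper}).

{\it 4) Pure shaking.} Choose a bounded periodic $K(t)$ with $J{\cal J}_0(K(t))=|\zeta(t)|$, and put $\theta_n(t)=\arg\zeta(t)+K(t)\sin n\omega t$. By the Riemann-Lebesgue lemma, $Je^{i\theta_n}$ converges weakly to $\zeta$ as $n\to\infty$. The Dyson series then converge term by term, so the propagators converge uniformly on bounded time intervals. Take $n$ large, and approximate $\theta_n$ in $L^1$ by a smooth periodic function.
\end{pf}

The state $\Pi$ has interaction energy $(N-1)/2\simeq\sqrt{\omega/2}$ per site, so the collapse is a macroscopic heating event. For $d\ge2$ it occurs at a time much shorter than $e^{c\omega}$, for every $c>0$. The bounds of~\cite{mks,adhh} are uniform in the lattice size and in the waveform. No exponential bound with that uniformity can hold for bosons, even when they start with exactly one atom on every site.

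\section{Conclusions}

The coherence and reversibility reported in~\cite{zenesini} have quantitative counterparts in the Bose-Hubbard model, with no occupation cutoff and on lattices of any size. A deep Mott insulator can be dressed and undressed over times $\exp(c\omega^{(d+1)/2d})$. The exponent predicted in~\cite{rubio} from linear response thus holds for the full dynamics under strong shaking, and no larger exponent holds for all waveforms. Dressed thermal states, superfluid or insulating, live for at least $\exp(c\sqrt\omega)$.

The results are asymptotic statements about the single-band model. The constants are not optimized, and no numerical lifetime is claimed for the parameters of~\cite{zenesini}. Theorem~\ref{thm:mott} requires small $J/U$ and Theorem~\ref{thm:gibbs} starts from a dressed thermal state, so a ramp through the critical point is not covered. The drive of Theorem~\ref{thm:sharp} is resonant and not sinusoidal. The best exponent for purely sinusoidal shaking, and the best exponent at positive temperature, remain open.

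\end{document}
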